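\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On stable counterexamples in sampled Gabor phase retrieval:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Gabor phase retrieval} asks how much of a signal is determined by the modulus of its
Gabor transform. Alaifari, Bartolucci, Steinerberger and Wellershoff showed that a uniform
bound on the local Lipschitz constant over a disc does not give uniqueness from lattice
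samples, however large the disc and however fine the lattice. Their proof relies on the
stability theory of Grohs and Rathmair. We give a short, self-contained proof in which that
theory is replaced by a convolution inequality on the half-line. The proof yields the
explicit bound $25$, works for every exponent $1\le p<\infty$, and needs only the unweighted
$W^{1,p}$-norm of the measurements.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{phase retrieval} problem, linear measurements of a signal are known only in
absolute value. We are concerned with the measurements given by the \emph{Gabor transform}
\[
  \G f(x,\omega):=\int_\R f(t)\,\varphi(t-x)\,\e^{-2\pi\ii t\omega}\dd t,
  \qquad \varphi(t):=2^{1/4}\e^{-\pi t^2}.
\]
The modulus $|\G f|$ can at best determine $f$ up to the relation $f\sim g$, which means that
$f=\e^{\ii\alpha}g$ for some $\alpha\in\R$.

In the \emph{sampled} problem, $|\G f|$ is given on a lattice, and uniqueness fails for every
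lattice \cite{AW,GL}. In the \emph{continuous} problem, $|\G f|$ is given on a domain
$\Omega\subseteq\R^2$. Here uniqueness holds, and the difficulty lies in the size of the local
Lipschitz constant $c_{p,\Omega}(f)$, which is recalled in Section~\ref{ssec:constant}. Let
$B_R$ be the open disc of radius $R$ about the origin, and let $\mathcal M_\nu(B_R)$ be the class
of signals with $c_{p,B_R}(f)\le\nu$. Two pieces of earlier work form our starting point.

\begin{itemize}
\item Alaifari, Bartolucci, Steinerberger and Wellershoff proved that stability of the
continuous problem does not imply uniqueness for the sampled one.

\begin{theorem}[{\cite[Main result, Section~4.2]{ABSW}}]\label{thm:ABSW}
Fix $1\le p<2$ and $2p/(2-p)<q<\infty$. Then some $\nu>0$ has the following property. Whenever
$R>1$ and $a>0$, the class $\mathcal M_\nu(B_R)$ contains signals $f\not\sim g$ with
$|\G f|=|\G g|$ on $\R\times a\Z$.
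\end{theorem}

The signals are explicit perturbations of $\varphi$, and the work lies in bounding their
Lipschitz constants. In \cite{ABSW} this is done with the stability theorem of Grohs and
Rathmair \cite[Theorem~5.9]{GR}, whose constants have to be tracked, together with a comparison
of weighted Poincar\'e constants and the Cheeger-type estimates
\cite[Theorems~5.10 and~B.12]{GR}.

\item The stability theory has since been developed further. Alaifari, Pineau, Taylor and
Wellershoff \cite{APTW} simplified parts of it and found a dense set of signals with finite
stability constant in the $H^1$-norm. For $p=2$ and $\Omega=\R^2$, Bertolini, de Dios Pont,
Pineau, Ramos and Taylor \cite{BDPRT} proved stability at $\varphi$ with no loss of derivatives;
see also \cite{BR}. These stability results do not state the bounds needed for
Theorem~\ref{thm:ABSW}, which concern $p<2$ and must be uniform in the disc and in the
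perturbation.
\end{itemize}

This suggests the following question.

\begin{question}\label{q}
Can Theorem~\ref{thm:ABSW} be proved directly, without a general stability theorem and without
Poincar\'e or Cheeger constants?
\end{question}

We show that it can. Our contributions are the following.
\begin{enumerate}
\item \emph{A convolution on the half-line suffices.} We align the phases at the origin and
integrate along rays. In the variable $t=\pi|z|^2/2$, area becomes Lebesgue measure and the
Gaussian weight becomes $\e^{-t}$. Young's inequality then gives a bound which does not depend
on $R$ (Section~\ref{ssec:hardy}).
\item \emph{The shorter argument proves more.} The bound gains a factor $|z|$, which cancels the
logarithmic derivative of the Gaussian. Hence no weighted $L^q$-norm is needed, and we may take
$\nu=25$ for all $1\le p<\infty$ and $R>0$ (Section~\ref{ssec:answer}).
\end{enumerate}

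Several ingredients are borrowed. The counterexamples are those of \cite{ABSW}, which go back to
\cite{AW,GL}, and so is the idea of keeping their zeros outside $B_R$. Passing to a quotient $H$
of holomorphic functions and using $|H'|=|\nabla|H||$ is the method of \cite{ADGY,GR}. On the
whole plane, and with an unspecified constant, Lemma~\ref{lem:hardy} is one half of the known
description of Fock spaces by derivatives \cite{CP,BMZ}. Radial integration and integral means
are standard tools for such inequalities \cite{PP,BMZ}. What we add is a short proof on discs
with an absolute constant, and the observation that Theorem~\ref{thm:ABSW} requires nothing more.

\section{Preliminaries and notation}\label{sec:prelim}

Signals are taken from the \emph{modulation space} $M^p(\R)$, $1\le p<\infty$, which consists of
the tempered distributions $f$ with $\G f\in L^p(\R^2)$. Integrals against $f$ are read as
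pairings when $f$ is not a function.

\subsection{The Bargmann transform}\label{ssec:bargmann}

We identify $(x,\omega)\in\R^2$ with $z=x-\ii\omega\in\C$. This preserves $B_R$, area, and the
length of gradients. The \emph{Bargmann transform} (cf.\ \cite[Section~3.4]{Gro})
\[
  \B f(z):=2^{1/4}\int_\R f(t)\,\e^{2\pi tz-\pi t^2-\pi z^2/2}\dd t
\]
is an entire function, and comparing the exponents in the two definitions gives
\begin{equation}\label{eq:GB}
  \G f(x,\omega)=\e^{-\pi\ii x\omega}\,\B f(z)\,w(z),\qquad w(z):=\e^{-\pi|z|^2/2}.
\end{equation}
For $b\in\C$, put $\varphi_b(t):=\varphi(t)\,\e^{2\pi bt-\pi b^2/2}$. A Gaussian integral shows that
\begin{equation}\label{eq:exp}
  \B\varphi_b(z)=\e^{\pi bz},\qquad\text{and in particular}\qquad \B\varphi=1.
\end{equation}

\subsection{The local Lipschitz constant}\label{ssec:constant}

Following \cite{GR,ABSW}, we measure the data in the norm
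\[
  \|u\|_{\mathcal D^{1,4}_{p,q}(\Omega)}:=\|u\|_{W^{1,p}(\Omega)}+\|u\|_{L^q(\Omega)}
  +\big\|(|x|+|\omega|)^4u\big\|_{L^q(\Omega)},
\]
where $\|u\|_{W^{1,p}(\Omega)}:=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}$. The other usual
conventions for the Sobolev norm change $\nu$ by at most an absolute factor. For $f\in M^p(\R)$,
the \emph{local Lipschitz constant} $c_{p,\Omega}(f)$ is the least $C$ such that
\[
  \inf_{\alpha\in\R}\|\G f-\e^{\ii\alpha}\G g\|_{L^p(\Omega)}
  \le C\,\big\||\G f|-|\G g|\big\|_{\mathcal D^{1,4}_{p,q}(\Omega)}
  \qquad\text{for all } g\in M^p(\R),
\]
and $\mathcal M_\nu(B_R):=\{f\in M^p(\R):c_{p,B_R}(f)\le\nu\}$. From now on, $\|\cdot\|_p$ is the
norm of $L^p(B_R)$.

\section{Counterexamples close to the Gaussian}\label{sec:counter}

For $a,\delta>0$, let
\begin{equation}\label{eq:pair}
  f_\pm:=\varphi\pm\ii\delta\,\varphi_{1/a},\qquad\text{so that}\qquad
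  F_\pm(z):=\B f_\pm(z)=1\pm\ii\delta\,\e^{\pi z/a}.
\end{equation}
Up to the normalization of $\delta$, this is the pair used in \cite{ABSW}.

\begin{lemma}\label{lem:pair}
The signals $f_\pm$ lie in $M^p(\R)$ for every $p$. They satisfy $f_+\not\sim f_-$, and
$|\G f_+|=|\G f_-|$ on $\R\times a\Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:GB}, $|\G f_\pm|=|F_\pm|w$, which has Gaussian decay. If $\omega\in a\Z$, then
$\e^{\pi z/a}$ is real, so $F_+(z)$ and $F_-(z)$ are complex conjugates and have the same
modulus. Finally, $1$ and $\e^{\pi z/a}$ are linearly independent, so $F_+$ is not a multiple
of $F_-$.
\end{proof}

\section{On the stability of signals close to the Gaussian}\label{sec:stability}

\subsection{On a weighted Hardy inequality for discs}\label{ssec:hardy}

We use the classical fact that, for $h$ holomorphic on $B_R$, the integral
$\int_0^{2\pi}|h(r\e^{\ii\theta})|^p\dd\theta$ is a non-decreasing function of $r\in(0,R)$. It
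holds because $|h|^p$ is subharmonic \cite[Chapter~1]{Dur}.

\begin{lemma}\label{lem:hardy}
Let $1\le p<\infty$ and $R>0$, and let $H$ be holomorphic on $B_R$. Then
\[
  \|(H-H(0))\,w\|_p\le 2\,\Big\|\frac{H'\,w}{\max\{1,|z|\}}\Big\|_p .
\]
\end{lemma}

\begin{proof}
For $0<r<R$, let $m(r)$ and $n(r)$ be the $L^p(0,2\pi)$-norms of
$\theta\mapsto H(r\e^{\ii\theta})-H(0)$ and $\theta\mapsto H'(r\e^{\ii\theta})$, and put
$k(r):=n(r)/\max\{1,r\}$. Integration along rays and Minkowski's inequality give
$m(r)\le\int_0^r n(s)\dd s$. We claim that
\begin{equation}\label{eq:means}
  m(r)\le k(r)+2\int_0^r k(s)\,s\dd s .
\end{equation}
If $r\le1$, then $m(r)\le n(r)=k(r)$, because $n$ is non-decreasing. If $r>1$, the same
monotonicity gives $\int_0^1(2s-1)\,n(s)\dd s=\int_0^1(2s-1)\big(n(s)-n(\tfrac12)\big)\dd s\ge0$,
and so
\[
  m(r)\le 2\int_0^1 n(s)\,s\dd s+\int_1^r n(s)\dd s\le 2\int_0^r k(s)\,s\dd s .
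\]
This proves \eqref{eq:means}.

Now substitute $t=\pi r^2/2$, which ranges over $I:=(0,\pi R^2/2)$, and set
$\mu(t):=m(r)\,\e^{-t}$ and $\kappa(t):=k(r)\,\e^{-t}$. Since $\mathrm{d}t=\pi r\dd r$,
inequality \eqref{eq:means} becomes
\[
  \mu(t)\le\kappa(t)+\frac2\pi\int_0^t\e^{-(t-\tau)}\kappa(\tau)\dd\tau .
\]
The kernel $\e^{-t}$ has integral $1$ over $(0,\infty)$, so Young's inequality yields
$\|\mu\|_{L^p(I)}\le(1+2/\pi)\|\kappa\|_{L^p(I)}$. By polar coordinates, $\|\mu\|_{L^p(I)}$ and
$\|\kappa\|_{L^p(I)}$ are $\pi^{1/p}$ times the two norms in the statement.
\end{proof}

\subsection{Answering Question~\ref{q}}\label{ssec:answer}

The lemma gives stability at every signal whose Bargmann transform is close to $1$ on $B_R$.

\begin{proposition}\label{prop:stable}
Let $1\le p<\infty$, $R>0$ and $f\in M^p(\R)$. Suppose that $F:=\B f$ satisfies
\begin{equation}\label{eq:close}
  |F-1|\le\tfrac15\quad\text{and}\quad|F'|\le\tfrac15\qquad\text{on } B_R .
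\end{equation}
Then for every $g\in M^p(\R)$ there is an $\alpha\in\R$ such that
\[
  \|\G g-\e^{\ii\alpha}\G f\|_p\le 25\,\|u\|_p+6\,\|\nabla u\|_p,
  \qquad\text{where } u:=|\G g|-|\G f| .
\]
In particular, $c_{p,B_R}(f)\le25$.
\end{proposition}

\begin{proof}
Put $H:=\B g/F$ and $W:=|\G f|=|F|w$. By \eqref{eq:close} and \eqref{eq:GB}, $H$ is holomorphic
on $B_R$, and there we have
\[
  \tfrac45w\le W\le\tfrac65w,\qquad
  |\nabla\log W|\le\pi|z|+|F'/F|\le4\max\{1,|z|\},\qquad
  |H|-1=u/W .
\]

Choose $\alpha$ with $H(0)=|H(0)|\e^{\ii\alpha}$. Then
$|H(0)-\e^{\ii\alpha}|=\big||H(0)|-1\big|\le|H-H(0)|+\big||H|-1\big|$, and hence
\begin{equation}\label{eq:phase}
  |\G g-\e^{\ii\alpha}\G f|=|H-\e^{\ii\alpha}|\,W\le2\,|H-H(0)|\,W+|u| .
\end{equation}

The Cauchy--Riemann equations give $|H'|=\big|\nabla|H|\big|$ away from the zeros of $H$. These
zeros are isolated unless $H\equiv0$, in which case the identity is trivial. Moreover, $u$ is
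Lipschitz on $B_R$, so its weak and pointwise gradients agree almost everywhere. Therefore,
almost everywhere on $B_R$,
\begin{equation}\label{eq:gradient}
  |H'|\,W=|\nabla(u/W)|\,W=|\nabla u-u\,\nabla\log W|
  \le\max\{1,|z|\}\,\big(|\nabla u|+4|u|\big).
\end{equation}

By Lemma~\ref{lem:hardy}, the bounds $\frac45w\le W\le\frac65w$, and \eqref{eq:gradient},
\[
  \|(H-H(0))\,W\|_p\le\frac65\cdot2\cdot\frac54\,\Big\|\frac{H'\,W}{\max\{1,|z|\}}\Big\|_p
  \le3\,\|\nabla u\|_p+12\,\|u\|_p .
\]
Inserting this into \eqref{eq:phase} proves the estimate. Its right-hand side is at most
$25\|u\|_{W^{1,p}(B_R)}\le25\|u\|_{\mathcal D^{1,4}_{p,q}(B_R)}$, and its left-hand side equals
$\|\G f-\e^{-\ii\alpha}\G g\|_p$. Thus $c_{p,B_R}(f)\le25$.
\end{proof}

We can now prove the following theorem, which contains Theorem~\ref{thm:ABSW}.

\begin{theorem}[Main result]\label{thm:main}
Let $1\le p<\infty$ and $1\le q\le\infty$. For every $R>0$ and every $a>0$, the class
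$\mathcal M_{25}(B_R)$ contains signals $f\not\sim g$ with $|\G f|=|\G g|$ on $\R\times a\Z$.
\end{theorem}

\begin{proof}
Take the pair \eqref{eq:pair} with $\delta:=\frac15\min\{1,a/\pi\}\,\e^{-\pi R/a}$. On $B_R$,
\[
  |F_\pm-1|\le\delta\,\e^{\pi R/a}\le\tfrac15,\qquad
  |F_\pm'|\le\tfrac\pi a\,\delta\,\e^{\pi R/a}\le\tfrac15 .
\]
So $f_\pm\in\mathcal M_{25}(B_R)$ by Proposition~\ref{prop:stable}, and Lemma~\ref{lem:pair}
gives the remaining assertions.
\end{proof}

\subsection{Discussion of Theorem~\ref{thm:main}}

We close with three comments on the scope of the argument.
\begin{enumerate}
\item The $L^q$-terms of the measurement norm were never used. The only unbounded coefficient in
the proof is the term $\pi|z|$ in $\nabla\log W$, and Lemma~\ref{lem:hardy} absorbs it. The
theorem therefore remains true with $W^{1,p}(B_R)$ in place of $\mathcal D^{1,4}_{p,q}(B_R)$.

\item The extension to general lattices noted in \cite{ABSW} also follows. Every lattice lies in
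a family of lines $\{z:\operatorname{Im}(\zeta z)\in a\Z\}$ with $|\zeta|=1$ and $a>0$. By
\eqref{eq:exp}, the signals $\varphi\pm\ii\delta\varphi_{\zeta/a}$ have Bargmann transforms
$1\pm\ii\delta\,\e^{\pi\zeta z/a}$. These have equal moduli on the lines, are not proportional,
and satisfy \eqref{eq:close} with the same $\delta$.

\item As in \cite{ABSW}, the pair $f_\pm$ depends on $R$. The functions $F_\pm$ have zeros outside
$B_R$, so our argument does not bound $c_{p,\R^2}(f_\pm)$, and we make no claim about the
whole-plane conjecture in \cite[Section~4.3]{ABSW}. For the Gaussian itself, \eqref{eq:close}
holds on every disc and $\alpha$ does not depend on $R$. Letting $R\to\infty$ then gives
$c_{p,\R^2}(\varphi)\le25$.
\end{enumerate}

\appendix
\section{List of symbols}

\begin{itemize}
\item $\G$, $\varphi$, $\sim$, $B_R$: Gabor transform, Gaussian, equality up to phase, and disc
(Section~\ref{sec:intro}).
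\item $M^p(\R)$, $\B$, $w$, $\varphi_b$: modulation space, Bargmann transform, Gaussian weight,
and shifted Gaussians (Section~\ref{sec:prelim}).
\item $c_{p,\Omega}(f)$, $\mathcal M_\nu(B_R)$, $\|\cdot\|_p$: local Lipschitz constant, class of
stable signals, and norm of $L^p(B_R)$ (Section~\ref{ssec:constant}).
\item $f_\pm$, $F_\pm$: the counterexamples and their Bargmann transforms
(equation~\eqref{eq:pair}).
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW} R.~Alaifari, M.~Wellershoff: Phase retrieval from sampled Gabor transform
magnitudes: counterexamples. J. Fourier Anal. Appl. \textbf{28}, article 9. arXiv:2010.01078.

\bibitem{GL} P.~Grohs, L.~Liehr: On foundational discretization barriers in STFT phase retrieval.
J. Fourier Anal. Appl. \textbf{28}, article 39 (2022).

\bibitem{ABSW} R.~Alaifari, F.~Bartolucci, S.~Steinerberger, M.~Wellershoff: On the connection
between uniqueness from samples and stability in Gabor phase retrieval. arXiv:2205.07013 (2022).

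\bibitem{GR} P.~Grohs, M.~Rathmair: Stable Gabor phase retrieval and spectral clustering.
Comm. Pure Appl. Math. \textbf{72}(5), 981--1043 (2019).

\bibitem{APTW} R.~Alaifari, B.~Pineau, M.~A.~Taylor, M.~Wellershoff: Cheeger's constant for the
Gabor transform and ripples. arXiv:2512.18058 (2025).

\bibitem{BDPRT} S.~Bertolini, J.~de Dios Pont, B.~Pineau, J.~P.~G.~Ramos, M.~A.~Taylor:
$L^2$-stability for STFT phase retrieval. arXiv:2605.20527 (2026).

\bibitem{BR} C.~Bortolotto, J.~P.~G.~Ramos: A complex-analytic proof of square-restricted stable
phase retrieval in Fock space. arXiv:2608.26365 (2026).

\bibitem{ADGY} R.~Alaifari, I.~Daubechies, P.~Grohs, R.~Yin: Stable phase retrieval in infinite
dimensions. Found. Comput. Math. \textbf{19}, 869--900 (2019).

\bibitem{CP} O.~Constantin, J.~\'A.~Pel\'aez: Integral operators, embedding theorems and a
Littlewood--Paley formula on weighted Fock spaces. arXiv:1304.7501 (2013).

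\bibitem{BMZ} G.~Bao, P.~Ma, K.~Zhu: New characterizations for Fock spaces.
arXiv:2504.00545 (2025).

\bibitem{PP} M.~Pavlovi\'c, J.~\'A.~Pel\'aez: An equivalence for weighted integrals of an analytic
function and its derivative. Math. Nachr. \textbf{281}, 1612--1623 (2008).

\bibitem{Gro} K.~Gr\"ochenig: Foundations of Time-Frequency Analysis. Birkh\"auser, Boston (2001).

\bibitem{Dur} P.~L.~Duren: Theory of $H^p$ Spaces. Academic Press, New York (1970).

\end{thebibliography}

\end{document}
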